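\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\ind}{ind}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Sharp concentration and oscillation estimates for supercritical semilinear elliptic equations in discs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study large radial solutions of $-\Delta u=\la h(|x|)e^{g(u)}$ in the unit disc, where $g$ is supercritical, for example $u^p$ with $p>2$ or an iterated exponential. Naimen proved that blow-up solutions contain a $k$-th Liouville bubble for every fixed $k$. We describe all the bubbles at once. A solution of height $\mu$ has asymptotically $N(\mu)$ bubbles and radial Morse index $2N(\mu)$, where $N$ is explicit. For $g=u^p$ it is a multiple of $\mu^{p(p-2)/(5p-4)}$. Naimen's description holds for all $k=o(N)$, while periodic profiles take over when $k$ is comparable to $N$. For constant $h$, the singular solution is unique, and the bifurcation curve approaches it as a damped cosine of amplitude $A/\sqrt{g''(\mu)}$ with nondegenerate turning points. These results use a regularity condition on $g$, which we show cannot be dropped. Without it, we obtain the fixed-$k$ theorem under weaker assumptions than before, together with the exact growth rate of the energy.
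\end{abstract}

\tableofcontents

\section{Introduction}
Let $D\subset\mathbb R^2$ be the unit disc and $\la>0$. This paper concerns the problem
\begin{equation}\label{p0}
-\Delta u=\la h(|x|)f(u),\quad u>0\ \text{ in }D,\qquad u=0\ \text{ on }\partial D,
\end{equation}
with $f=e^g$ growing faster than the Trudinger--Moser nonlinearity $e^{u^2}$.

For $f=e^u$ in balls of dimension three to nine, Joseph--Lundgren \cite{JL} showed that the solution curve winds infinitely often around a singular solution. In dimension two this does not happen for $e^u$. For the critical growth $e^{u^2}$, blow-up with bounded energy produces finitely many Liouville bubbles, by Druet \cite{D}.

The planar supercritical case goes back to Atkinson--Peletier \cite{AP} and to McLeod--McLeod \cite{MM}, who explained heuristically that large solutions ``bounce''. Naimen made this rigorous, for $e^{u^p}$ in \cite{N0} and for general growth in \cite{N1}. He found a $k$-th bubble for every fixed $k$, and he determined its mass and height by recurrence formulas. Kumagai \cite{Ku} obtained infinitely many turning points, and convergence to singular solutions along subsequences. Singular solutions were constructed by Fujishima--Ioku--Ruf--Terraneo \cite{FIRT} and Kikuchi--Kumagai \cite{KK}. Infinite oscillation of the bifurcation curve around a singular parameter is proved in \cite{N0,N2,KK}. For $p$ close to $2$, del Pino--Guerra--Musso \cite{DGM} construct towers with a fixed number of bubbles in symmetric domains.

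These results show that the energy, the Morse index and the number of oscillations diverge, but they give no rate. They also leave undescribed the region between the first bubbles and the singular solution. We determine the rates and describe that region. We also prove that the singular solution is unique and that the whole solution curve converges to it, which to our knowledge was not known.

\subsection{Setting}
As in \cite{N1}, we always assume the following.
\begin{enumerate}
\item[(H0)] $h\in C^1([0,1])$ is positive and $f\in C^1([0,\infty))$ is nonnegative. For large $u$, $f$ is positive and of class $C^2$, and we put $g=\log f$.
\end{enumerate}
All solutions are radial and are written $u=u(r)$. A \emph{blow-up sequence} is a sequence $(\la_n,u_n)$ of classical solutions with $\mu_n:=u_n(0)\to\infty$. A \emph{singular solution} solves \eqref{p0} for $0<r\le1$ and tends to $\infty$ as $r\to0$.

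We write $\ind(u)$ for the number of negative radial Dirichlet eigenvalues of $-\Delta-\la hf'(u)$. If $h$ is constant, every classical solution is radial \cite{GNN}. In that case $\ind(u)$ is the full Morse index, since $-u_r$ is a positive solution of the linearized equation in the first angular mode.

\subsection{Generalized exponential growth}
We use the quotient $Q=g'^2/(gg'')$, of the type introduced in \cite{DF}.
\begin{enumerate}
\item[(G1)] $g',g''>0$ for large $u$, and $Q(u)\to q\in[1,2)$ as $u\to\infty$.
\item[(G2)] $g$ is smooth for large $u$, and $\big(\frac g{g'}\frac d{du}\big)^jQ$ is bounded at infinity for every $j$.
\end{enumerate}
Besides (G1), the paper \cite{N1} assumes that $ug'/g$ has a limit. For $q=1$ it also assumes two monotonicity conditions and, for some conclusions, $\inf f(u)/u>0$. We need none of these.

Condition (G2) follows from (G1) for every logarithmico-exponential function $g$. Indeed, the derivative with respect to $\log g$ of a convergent function of this class has a limit, which must be zero. So (G2) holds for all the examples in \cite{N1}. These are $u^me^{u^p+cu^{\bar p}}$ and $e^{u^p(\log u)^l}$, with $p>2$, $\bar p<p$ and $q=p/(p-1)$, and the multiple exponentials, with $q=1$.

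We define
\[
G(u)=-\log\int_u^\infty\frac{dv}{f(v)},\qquad \phi_n(r)=\la_nr^2h(r)f'(u_n(r)).
\]
Since $e^G\sim f'$ (Lemma \ref{lem:G}), the function $r^2e^{G(u_n)}$ is a smoothed version of $\phi_n/(\la_nh)$. Fix a large constant $u_1$. The \emph{centers} $r_{1,n}<r_{2,n}<\cdots$ of the bubbles are the local maximum points of $r^2e^{G(u_n(r))}$ in $\{u_n>u_1\}$. We put $\mu_{k,n}=u_n(r_{k,n})$.

\subsection{Energy recurrence formulas and the counting function}
Set $a_1=2$ and $\eta_1=1$, and define $a_{k+1}\in(0,a_k)$ and $\eta_{k+1}$ by
\begin{equation}\label{rec}
\int_{1-a_{k+1}/2}^{1+a_k/2}(y-1)y^{q-2}\,dy=0,\qquad \frac{\eta_{k+1}}{\eta_k}=\Big(\frac{2-a_{k+1}}{2+a_k}\Big)^q.
\end{equation}
Evaluating the integral gives the two systems of recurrence formulas in \cite{N1}. By Lemma \ref{lem:rec}, the limit $\kappa_q=\lim_k a_k^3\eta_k^{1-2/q}$ exists in $(0,\infty)$.

The late bubbles are described by the Toda oscillator $\ddot x+e^x=1$. Let $V(x)=e^x-1-x$, and let $J(\rho)$ be the area of $\{(x,y):y^2+2V(x)\le\rho^2\}$. Put
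\[
\nu=1+\frac4q,\qquad \beta=\frac{2-q}{4+q},\qquad I(\rho)=\int_\rho^\infty J(\varrho)^{\frac1\nu-1}\varrho\,d\varrho .
\]
We have $J\sim\pi\rho^2$ at $0$ and $J\sim\frac23\rho^3$ at $\infty$. Hence $I(0)$ is finite, because $q<2$ means $\nu>3$. For large $\mu$ we define $\hat\mu$ and the \emph{counting function} $N$ by
\begin{equation}\label{N}
g'(\hat\mu)^2\sqrt{g(\hat\mu)}=\frac{g'(\mu)^2}{g(\mu)},\qquad
N(\mu)=\frac{2I(0)}{\nu\sqrt q}\Big(\frac{12}{q^{3/2}\kappa_q}\Big)^{1/\nu}\sqrt{g(\hat\mu)} .
\end{equation}
Differentiation gives $d\log N/d\log g\to\beta$, so that $N=g^{\beta+o(1)}$. For $g=u^p$, $N$ is a multiple of $\mu^{p(p-2)/(5p-4)}$. For $g=e^u$, it is a multiple of $e^{\mu/5}$.

\subsection{Main results}
Our first theorem needs only (G1).

\begin{theorem}\label{th:1}
Assume (G1). Every blow-up sequence has the following properties.
\begin{enumerate}
\item[(i)] $0<\liminf\la_n\le\limsup\la_n<\infty$.
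\item[(ii)] For each fixed $k$, the center $r_{k,n}$ exists for large $n$, and
\begin{equation}\label{bub}
\begin{gathered}
a_k^{-2}\phi_n(r_{k,n}y^{1/a_k})\to\frac{2y}{(1+y)^2}\ \text{ in }C_{\rm loc}((0,\infty)),\\
\int_{r_{k,n}}^{r_{k+1,n}}\la_nhf'(u_n)r\,dr\sim a_k+a_{k+1},\\
g''(\mu_{k,n})\sim\eta_k^{2/q-1}g''(\mu_n),\qquad 2\log(1/r_{k,n})\sim g(\mu_{k,n}).
\end{gathered}
\end{equation}
Moreover $g(\mu_{k,n})\sim\eta_kg(\mu_n)$, and
\[
g'(\mu_{k,n})\big(u_n(r_{k,n}y)-\mu_{k,n}\big)\to\log\frac{4y^{a_k-2}}{(1+y^{a_k})^2}\ \text{ in }C^2_{\rm loc}((0,\infty)).
\]
\item[(iii)] $\displaystyle\int_0^1\la_nhf'(u_n)r\,dr\sim2\log g'(\mu_n)\sim\frac2q\log g(\mu_n)$.
\end{enumerate}
\end{theorem}

Part (ii) is the concentration theorem of \cite{N1}, in a different normalization and under weaker assumptions. Parts (i) and (iii) replace the conclusions of \cite{N1} that $\log\la_n=o(g(\mu_n))$ and that the energy diverges. For constant $h$, bounds on $\la_n$ go back to \cite{MM,Ku}.

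The next theorem covers all the bubbles.

\begin{theorem}\label{th:2}
Assume (G1) and (G2). Take a blow-up sequence and put $N_n=N(\mu_n)$.
\begin{enumerate}
\item[(i)] The formulas \eqref{bub} hold with $k=k_n$ for every sequence $k_n=o(N_n)$.
\item[(ii)] Let $k_n/N_n\to\theta\in(0,1)$. Then $g_n:=g(\mu_{k_n,n})\asymp N_n^2$, and
\[
\frac q4\,g_n\,\phi_n\big(r_{k_n,n}e^{\sqrt{qg_n}\,\tau/2}\big)\to e^{x(\tau)}\ \text{ in }C_{\rm loc}(\mathbb R).
\]
Here $x$ is the periodic solution of $\ddot x+e^x=1$ with $\dot x(0)=0$, $x(0)>0$ and $I\big(\sqrt{2V(x(0))}\big)=\theta I(0)$.
\item[(iii)] If $g(u_n(r_n))\to\infty$ and $g(u_n(r_n))=o(N_n^2)$, then $g(u_n(r_n))\phi_n(r_n)\to4/q$.
\item[(iv)] The number of centers is $(1+o(1))N_n$, and $\ind(u_n)=(2+o(1))N_n$.
\end{enumerate}
\end{theorem}

By (ii), the range in (i) is optimal. We turn to the bifurcation diagram.

\begin{theorem}\label{th:3}
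Assume (G1), (G2), $h\equiv1$ and $f\in C^2([0,\infty))$.
\begin{enumerate}
\item[(i)] There is exactly one singular solution $(\la^*,U^*)$. For each large $\mu$ there is exactly one solution $(\la(\mu),u_\mu)$ with $u_\mu(0)=\mu$. It satisfies $u_\mu-U^*=O(g''(\mu)^{-1/2})$ in $C^2_{\rm loc}((0,1])$.
\item[(ii)] There are a constant $A>0$ and a $C^1$ function $\Theta$ with $\Theta'\sim2\pi N'$ and $\Theta\sim2\pi N$, such that
\[
\la(\mu)=\la^*+\frac{A+o(1)}{\sqrt{g''(\mu)}}\cos\Theta(\mu)\quad\text{as }\mu\to\infty.
\]
\item[(iii)] For large $\mu$, $\la'(\mu)=0$ if and only if $\Theta(\mu)\in\pi\mathbb Z$. At each such point $\la''\ne0$, and $\ind(u_\mu)$ increases by exactly one as $\mu$ passes through it.
\item[(iv)] Fix a large $\mu_0$. As $\la\to\la^*$ with $\la\ne\la^*$, the number of solutions with $u(0)\ge\mu_0$ is $(2+o(1))N(\mu_\la)$, where $g''(\mu_\la)=A^2/(\la-\la^*)^2$.
\end{enumerate}
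\end{theorem}

For $f=e^{u^p}$ the number in (iv) is asymptotic to $C|\la-\la^*|^{-2p/(5p-4)}$. For $f=e^{e^u}$ it is asymptotic to $C|\la-\la^*|^{-2/5}$. In the Joseph--Lundgren problem it grows only logarithmically.

Finally, (G2) cannot be removed from Theorem \ref{th:2}. Note that $\beta\le1/5$.

\begin{theorem}\label{th:4}
Let $q\in(1,2)$ and $\beta'<1/2$. There is a positive function $f$ satisfying (H0) and (G1) such that \eqref{p0} with $h\equiv1$ has a blow-up sequence with $\ind(u_n)\ge g(\mu_n)^{\beta'}$.
\end{theorem}

We do not treat nonradial solutions or the critical case $q=2$.

\subsection{Strategy and organization}
We use the Emden--Fowler time, as in \cite{AP,MM}, and the unknown $G(u)$. Transformations by $\int_u^\infty dv/f$ are due to Fujishima--Ioku \cite{FI}, and they were applied to bifurcation problems in \cite{Mi}. Our main observation is that, relative to the singular solution, the equation is a weakly damped Toda oscillator. The bounces of \cite{MM,N1} are its oscillations of large amplitude. We apply the classical averaging method \cite{Ar}, with estimates that are uniform in the amplitude. The resulting adiabatic invariant is computed in the first bubbles and equals $(\kappa_q+o(1))/(12g''(\mu))$. It then determines the rest of the solution.

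Section \ref{s2} contains preliminaries, and Section \ref{s3} proves Theorem \ref{th:1}. Section \ref{s4} constructs the invariant. Theorems \ref{th:2}, \ref{th:3} and \ref{th:4} are proved in Sections \ref{s5}, \ref{s6} and Appendix \ref{sA}. We often omit the index $n$. The letters $c,C$ denote positive constants that do not depend on the solution.

\section{Preliminaries}\label{s2}
From now on (G1) is assumed. We write $a\in\cS^j$ if $|a^{(i)}(t)|\le C_it^{j-i}$ at infinity for all $i\ge0$, and we put $\cS^{-\infty}=\bigcap_j\cS^j$.

\subsection{Properties of generalized exponential growth}
We regard $\e=G''/G'^2$ as a function of $s=G(u)$.

\begin{lemma}\label{lem:G}
We have $G'f=e^G$ and $f'=(1-\e)e^G$. As $u\to\infty$,
\[
G\sim g,\qquad G'\sim g',\qquad G''\sim g'',\qquad s\e(s)\to1/q.
\]
As functions of $s$, $G'$ and $G''$ are regularly varying with indices $1/q$ and $2/q-1$. Under (G2), $\e\in\cS^{-1}$ and $s^2\e'(s)\to-1/q$.
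\end{lemma}

\begin{proof}
Let $\sigma=g(u)$ and $U=g^{-1}$, so that $-\sigma U''/U'=1/Q\to1/q$. Put $\bar U(\sigma)=\int_0^\infty e^{-y}U'(\sigma+y)\,dy$. Then $e^{-G}=e^{-\sigma}\bar U$ and $\bar U'=\bar U-U'$. Therefore
\[
G'=1/\bar U,\qquad \e=-\bar U'/U',\qquad g'/G'=1-\e .
\]
Dominated convergence gives $\bar U\sim U'$ and $\bar U'\sim U''$. Together with $d\log G'/ds=\e$, this proves the assertions under (G1).

Under (G2), $1/Q\in\cS^0$ as a function of $\sigma$. Hence $|U^{(j+1)}|\le C_j\sigma^{-j}U'$, and $\bar U^{(j)}$ obeys the same bound. So $\e\in\cS^{-1}$ in the variable $\sigma$, and also in $s$, because $d\sigma/ds=1-\e$. Finally, $s\e$ converges and has a bounded second derivative in $\log s$, so its first derivative in $\log s$ tends to zero.
\end{proof}

\subsection{Identities and a priori estimates}
We set
\[
t=\log\frac4{\la h(0)r^2},\qquad t_\partial=\log\frac4{\la h(0)},\qquad b(t)=\frac{h(r)}{h(0)} .
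\]
Then $|b-1|+|b'|\le Cr$, and the equation becomes
\begin{equation}\label{u}
u''+be^{-t}f(u)=0\quad(t>t_\partial),\qquad u(t_\partial)=0 .
\end{equation}
Large regular solutions and singular solutions are concave and increasing in $t$. Also $u'\to0$ as $t\to\infty$. For a singular solution this holds because otherwise $e^{g(u)-t}$ would not be integrable.

Where $u$ is large we put $s=G(u)$, $w=s-t$ and $\psi=s'>0$. By Lemma \ref{lem:G},
\begin{equation}\label{w}
w'=\psi-1,\qquad \psi'=\e(s)\psi^2-be^w,\qquad \phi=4b(1-\e)e^w .
\end{equation}
The centers are the local maxima of $w$. In the next two lemmas, $o(1)$ refers to $s\to\infty$ and is uniform over all regular and singular solutions. The first is a Pohozaev estimate of the kind used in \cite{MM,Ku}.

\begin{lemma}\label{lem:P}
For large $s$ we have $r\le Ce^{-cs}$ and $\frac12(\psi-1)^2+e^w\le\frac12+o(1)$.
\end{lemma}

\begin{proof}
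Let $F(u)=\int_0^uf$. By l'H\^opital's rule, $F/f\sim1/G'$, and $1/G'$ is decreasing. Since $u'=\int_t^\infty be^{-t}f(u)\,dt$, we get
\[
\tfrac12u'^2+be^{-t}F(u)=\int_t^\infty(b-b')e^{-t}F(u)\,dt\le(1+Cr)(1+o(1))\frac{u'}{G'(u)} .
\]
Multiplication by $G'(u)^2$ yields
\[
\tfrac12\psi^2+(1+o(1))be^w\le(1+Cr)(1+o(1))\psi .
\]
Thus $\psi\le C$ for large $s$. It follows that $2\log(1/r)=t-t_\partial\ge cs-C$. Inserting this bound on $r$ in the last display completes the proof.
\end{proof}

In particular $w\le-c$ for large $s$. We fix $\gamma\in(q,2)$ and introduce the Lyapunov function
\[
Z=\frac{(\psi-1)^2}2+e^w+\frac{|w|\psi^\gamma}{qs}.
\]

\begin{lemma}\label{lem:Z}
There are $s_0,c,C>0$ with the following property. If $\psi\ge\frac12$ and $Z\le\frac12+c$ at a level $s_2\ge2s_0$, then
\[
\psi\ge c\quad\text{and}\quad Z\le C(s/s_2)^c+o(1)\qquad\text{for }s_0\le s\le s_2 .
\]
Moreover, $Z\to0$ as $t\to\infty$ along every singular solution.
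\end{lemma}

\begin{proof}
From \eqref{w},
\[
\frac{dZ}{d\log s}=(\psi-1)\Big(s\e\psi-\frac{\psi^{\gamma-1}}q\Big)+\frac{|w|\psi^\gamma}{qs}(\gamma s\e-1)-\frac\gamma qb|w|e^w\psi^{\gamma-2}+\frac s\psi(1-b)(\psi-1)e^w .
\]
Suppose that $\psi\ge\psi_0>0$ on an interval $[s_1,s_2]$. Since $q<\gamma<2$, we obtain there
\[
\frac{dZ}{d\log s}\ge c_0Z-o(1)-C|w|e^w,\qquad c_0=c_0(\psi_0)>0 .
\]
We have $|w|e^w\le2(e^w+s^{-2})\log s$. The identity $be^w/\psi=\e\psi-d\psi/ds$ shows that $\int e^w\,ds\le C$ on each dyadic interval. So the integral of $|w|e^w\,d\log s$ over such an interval is $O(s^{-1}\log s)$. Hence
\begin{equation}\label{Z}
Z(s_1)\le(s_1/s_2)^{c_0}Z(s_2)+o(1)\qquad(s_1\to\infty).
\end{equation}

Now let $s_2$ be as in the statement. Since $d\log\psi/ds\le\e$, we have $\psi\ge1/5$ on $[s_2/2,s_2]$. If $c$ is small and $s_0$ is large, \eqref{Z} gives $Z(s_2/2)\le\frac12-2c'$ for a fixed $c'>0$. Choose $\psi_0\le1/5$ with $(1-\psi_0)^2/2>\frac12-c'$, and enlarge $s_0$. Below $s_2/2$, as long as $\psi\ge\psi_0$, \eqref{Z} gives $Z\le\frac12-c'$, which forces $\psi>\psi_0$. The first assertion follows by continuity.

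For a singular solution, $w+3\log t$ is unbounded above. Otherwise $\psi\le\int_t^\infty be^w\le Ct^{-2}$, and $s$ would be bounded. So there are arbitrarily large $t$ at which $w+3\log t$ and its derivative are nonnegative. At these points $\psi\ge1-o(1)$ and $|w|=o(s)$, whence $Z\le\frac12+o(1)$. We apply the first assertion and let $s_2\to\infty$.
\end{proof}

\subsection{Notes on energy recurrence formulas}
\begin{lemma}\label{lem:rec}
The sequences \eqref{rec} are well defined, and $a_k\sim3/((2-q)k)$. Moreover $a_k^3\eta_k^{1-2/q}=\kappa_q+O(1/k)$ for some $\kappa_q\in(0,\infty)$.
\end{lemma}

\begin{proof}
As $y^{q-2}$ is strictly decreasing, the integral in \eqref{rec} is negative for $a_{k+1}=a_k>0$. It is positive for $a_{k+1}=0$ and monotone in between. So $a_k$ is well defined and decreases to $0$. Taylor expansion gives
\[
a_{k+1}=a_k-\frac{2-q}3a_k^2+O(a_k^3),\qquad \log\frac{\eta_{k+1}}{\eta_k}=-qa_k+O(a_k^2).
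\]
The first formula gives the asymptotics of $a_k$. Together they show that the increments of $\log(a_k^3\eta_k^{1-2/q})$ are $O(a_k^2)$.
\end{proof}

\section{First concentrations}\label{s3}
Let $S=G(\mu)\to\infty$, and let $t_1>t_2>\cdots$ be the centers in the variable $t$. The linearization of \eqref{u} is
\begin{equation}\label{lin}
\xi''+be^{-t}f'(u)\xi=0 .
\end{equation}
If $h\equiv1$, then \eqref{u} does not involve $\la$ except through $t_\partial$. By concavity, the solution with $u(\infty)=\mu$ reaches zero when $\mu$ is large. So there is exactly one solution of \eqref{p0} of height $\mu$. In this case we write $\partial=d/d\alpha$ with $\alpha=\log G(\mu)$.

\begin{lemma}\label{lem:first}
For each fixed $k$, the center $t_k$ exists when $S$ is large, and
\begin{equation}\label{first}
\frac{s(t_k)}S\to\eta_k,\qquad e^{w(t_k)}\to\frac{a_k^2}8,\qquad \int_{t_{k+1}}^{t_k}be^w\,dt\to\frac{a_k+a_{k+1}}2 .
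\end{equation}
Nontrivial solutions of \eqref{lin} have a bounded number of zeros in $[t_k,\infty)$.

If $h\equiv1$ and (G2) holds, then $\partial\log t_k\to1$, while $\partial^2\log t_k$, $\partial e^{w(t_k)}$ and $\partial^2e^{w(t_k)}$ tend to $0$. These limits persist if $t_k$ is replaced by the nearby point where $\psi=\psi^*(t)$, for any fixed function $\psi^*\in1+\cS^{-1}$.
\end{lemma}

\begin{proof}
\emph{The first bubble.} Put $z=s-S$ and $\varrho=2e^{(S-t)/2}$. Then
\[
-z_{\varrho\varrho}-z_\varrho/\varrho=be^z-\e(S+z)z_\varrho^2,\qquad z(0)=z_\varrho(0)=0 .
\]
We have $0\le-z_\varrho\le C\varrho$, and $b\to1$ by Lemma \ref{lem:P}. Hence $z\to-2\log(1+\varrho^2/8)$ in $C^2_{\rm loc}([0,\infty))$. So the first center is at $\varrho^2=8+o(1)$, where $s=S+O(1)$ and $e^w\to1/2$.

If $h\equiv1$ and (G2) holds, all derivatives of $\e(e^\alpha+z)$ in $(\alpha,z)$ tend to zero. By smooth dependence on parameters, so do the $\alpha$-derivatives of $z$ and $w$ at the first center.

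\emph{The following bubbles.} Introduce
\[
\sigma=\frac sS,\qquad \Xi=e^w+\frac wS,\qquad \chi=\frac1{1+Se^w},\qquad d\zeta=-\Big(e^w+\frac1S\Big)dt .
\]
Then \eqref{w} becomes
\begin{equation}\label{zeta}
\Xi_\zeta=1-\psi,\qquad \sigma_\zeta=-\chi\psi,\qquad \psi_\zeta=(1-\chi)b-\chi S\e(S\sigma)\psi^2 .
\end{equation}
Here $\chi\in(0,1)$ is a function of $\Xi$ and $S$. As $S\to\infty$, it converges in $C^\infty_{\rm loc}(\mathbb R\setminus\{0\})$ to the indicator function of $\{\Xi<0\}$. Also $S\e(S\sigma)\to1/(q\sigma)$.

In the limit system, $\sigma$ and $\Xi+\frac12(\psi-1)^2$ are constant where $\Xi>0$. Where $\Xi<0$, the quantity $\psi\sigma^{-1/q}$ is constant and $d\Xi/d\sigma=1-1/\psi$. Thus the limit orbit from $(\Xi,\sigma,\psi)=(a_k^2/8,\sigma_k,1)$ enters $\{\Xi<0\}$ with $\psi=1+a_k/2$. By \eqref{rec}, it leaves this region with $\psi=1-a_{k+1}/2$ and $\sigma=\sigma_k\eta_{k+1}/\eta_k$. It then reaches $\psi=1$ with $\Xi=a_{k+1}^2/8$.

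Away from $\Xi=0$, the orbits of \eqref{zeta} converge to this orbit by continuous dependence. Near $\Xi=0$ we have $|\psi-1|\ge c$, and we use $\Xi$ as the independent variable. The equations for $(\sigma,\psi)$ then have bounded right-hand sides, so $(\sigma,\psi)$ changes by $O(d)$ across the layer $|\Xi|\le d$. Letting $d\to0$ proves convergence along the whole orbit.

The crossings of $\psi=1$ are transversal. They are maxima of $w$ when $\Xi>0$ and minima when $\Xi<0$. Since $be^w|dt|=b(1-\chi)|d\zeta|$, we obtain \eqref{first}.

Suppose $h\equiv1$ and (G2). Then the convergence away from $\Xi=0$ holds in $C^2$. In the layer, the $(\sigma,\psi)$-derivatives of the right-hand sides are bounded, so the passage map is $O(d)$-close to the identity in $C^2$. Hence the maps from one center to the next converge in $C^2$ to the map just computed. Keep the scale $S$ fixed and let $G(\mu)=S\sigma_1$ with $\sigma_1$ near $1$. Then $(t_k/S,e^{w(t_k)})\to(\eta_k\sigma_1,a_k^2/8)$ in $C^2$ with respect to $\sigma_1$. This gives the limits of the derivatives. They persist for $\psi^*$, because the surface $\psi=\psi^*(t)$ converges in $C^2$ to $\psi=1$ near these points.

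\emph{Zeros.} By \eqref{w} and \eqref{first},
\begin{equation}\label{sech}
e^{w(t_j+z)}\to\frac{a_j^2}8\cosh^{-2}\frac{a_jz}4\quad\text{in }C^2_{\rm loc}(\mathbb R).
\end{equation}
Consider the interval between the minima of $w$ adjacent to $t_j$. For $j=1$ it is unbounded above, and $w'\le-c$ for $t\ge t_1+1$. Elsewhere in the interval, $|w'|\ge c$ as long as $|t-t_j|\ge1$ and $\Xi\ge-c$. Where $\Xi<-c$, we have $w\le-cS$ and $|t-t_j|\le CS$. So $e^w\le Ce^{-c|t-t_j|}$ on the whole interval. The potential in \eqref{lin} is therefore bounded, and it is at most $\frac14(t-t_j)^{-2}$ for $|t-t_j|\ge C$. Sturm comparison bounds the number of zeros.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
At $t_1$ we have $\psi=1$ and $Z\to1/2$, so Lemma \ref{lem:Z} applies with $s_2\sim S$. At the level $s_0$ it shows that $t$ is bounded and $u'\ge c$. By concavity, $u$ vanishes within a bounded distance of this point. Thus $t_\partial$ is bounded, which is (i). In particular,
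\begin{equation}\label{b}
|b-1|+|b'|\le Ce^{-t/2}.
\end{equation}

Next, $\la hf'(u)r|dr|=2b(1-\e)e^w|dt|$, and $2\log(1/r_k)=t_k+O(1)=s(t_k)+O(1)$. So (ii) follows from \eqref{first}, \eqref{sech} and Lemma \ref{lem:G}.

For (iii), the region $s\le s_0$ contributes $O(1)$. By \eqref{w} and Lemma \ref{lem:Z},
\[
\int_{\{s>s_0\}}be^w\,dt=O(1)+\int_{s_0}^S\e\psi\,ds\sim\int_{s_0}^S\e\,ds\sim\log G'(\mu).
\]
The factor $1-\e$ tends to $1$ as $s\to\infty$, and so it does not affect the result.
\end{proof}

\section{Subsequent concentration}\label{s4}
In this section and the next two we assume (G1) and (G2).

\subsection{The singular solution and the Toda oscillator}
For $b\equiv1$, \eqref{w} reads $\mathcal E[w]=0$, where
\[
\mathcal E[w]=w''+e^w-\e(t+w)(1+w')^2 .
\]
Define $\bar w(t)$ by $e^{\bar w}=\e(t+\bar w)$ and $\bar w=o(t)$. Then $\bar w'\in\cS^{-1}$, $t\bar w'\to-1$, $e^{\bar w}\sim1/(qt)$ and $\mathcal E[\bar w]\in\cS^{-2}$.

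Take for the moment any $w^*\in\bar w+\cS^{-1}$. Set
\begin{gather*}
s^*=t+w^*,\qquad \psi^*=1+{w^*}',\qquad u^*=G^{-1}(s^*),\\
\omega=e^{w^*/2},\qquad \tau=\int^t\omega\,dt,\qquad M=G'(u^*)^2/\omega .
\end{gather*}
A dot denotes $d/d\tau$. The functions $x=w-w^*$ and $y=\dot x=(\psi-\psi^*)/\omega$ satisfy
\begin{equation}\label{toda}
\ddot x+e^x-1=\mathcal R:=my+R+R_0,
\end{equation}
where $m=\dot M/M=2\e(s^*)\psi^*/\omega-\omega'/\omega^2$ and
\begin{align*}
R&=\omega^{-2}\big(\e(s^*+x)-\e(s^*)\big)(\psi^*+\omega y)^2+\e(s^*)y^2,\\
R_0&=(1-b)e^x-\omega^{-2}\mathcal E[w^*].
\end{align*}
As a function of $\tau$, $m$ belongs to $\cS^{-1}$. Lemma \ref{lem:G} gives
\begin{equation}\label{asy}
t\sim\frac{q\tau^2}4,\qquad \omega\sim\frac2{q\tau},\qquad \tau m\to\nu,\qquad M\sim\sqrt q\,g'(u^*)^2\sqrt{g(u^*)} .
\end{equation}
The \emph{amplitude} $\rho\ge0$ is defined by $\rho^2=y^2+2V(x)$, so that $\rho\dot\rho=y\mathcal R$. For $\rho\le1$ we have $|R|\le C\tau^{-2}\rho$. Since $m>0$, this gives $\dot\rho\ge-C\tau^{-2}\rho-|R_0|$. Hence, for large $\tau<\tau_1$,
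\begin{equation}\label{small}
\rho(\tau)\le2\rho(\tau_1)+2\int_\tau^{\tau_1}|R_0|\,d\tau\qquad\text{as long as }\rho\le1 .
\end{equation}

Singular solutions are known to exist \cite{FIRT,KK}. We include a short construction, because we need estimates for all derivatives.

\begin{lemma}\label{lem:star}
There is $w^*\in\bar w+\cS^{-1}$ with $\mathcal E[w^*]=0$ for large $t$.
\end{lemma}

\begin{proof}
If $v\in\bar w+\cS^{-1}$ and $d\in\cS^{-j}$ with $j\ge1$, then $\mathcal E[v+d]-\mathcal E[v]-e^{\bar w}d\in\cS^{-j-2}$. So the iteration $v_0=\bar w$, $v_{j+1}=v_j-e^{-\bar w}\mathcal E[v_j]$ gives $\mathcal E[v_j]\in\cS^{-2-j}$. Asymptotic (Borel) summation produces $\tilde w\in\bar w+\cS^{-1}$ with $\mathcal E[\tilde w]\in\cS^{-\infty}$.

Use $\tilde w$ as the reference function in \eqref{toda}, with $b\equiv1$, and solve backward from $x=y=0$ at $\tau_1$. By \eqref{small}, $\rho\le C_j\tau^{-j}$ for every $j$, uniformly in $\tau_1$. Letting $\tau_1\to\infty$ along a subsequence gives a solution $x$ with the same bounds. Differentiating \eqref{toda} shows that $x\in\cS^{-\infty}$. We take $w^*=\tilde w+x$.
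\end{proof}

From now on $w^*$ is this solution, so $R_0=(1-b)e^x$.

\subsection{Averaging}
Let $x=\Phi(X)$ be the increasing diffeomorphism with $V(x)=X^2/2$. Put $P=\Phi'>0$ and $\langle X\rangle=\sqrt{1+X^2}$. We have
\[
P=\frac X{e^\Phi-1}=\frac X{X^2/2+\Phi}.
\]
Differentiate the first expression for $X\le-1$, where $e^\Phi\le e^{-X^2/2}$, and the second for $X\ge1$. This gives, for all $j\ge0$,
\begin{equation}\label{Phi}
P=\max(-X,0)+O(1),\qquad |(X\partial_X)^jP|\le C_j\langle X\rangle,\qquad |(X\partial_X)^j\Phi|\le C_j|X|\langle X\rangle .
\end{equation}
We use the polar coordinates $X=\rho\cos\vt$, $y=\rho\sin\vt$. The period and the area of the unperturbed orbit are
\[
T(\rho)=\int_0^{2\pi}P\,d\vt,\qquad J(\rho)=\rho^2\int_0^{2\pi}P\sin^2\vt\,d\vt,\qquad\text{and}\quad J'=\rho T .
\]
By \eqref{Phi}, $T\asymp\langle\rho\rangle$ and $(\rho\partial_\rho)^jT=O(T)$. At infinity, $T\sim2\rho$ and $J\sim\frac23\rho^3$. At zero, $T\to2\pi$ and $J\sim\pi\rho^2$. In particular $\rho J'/J\asymp1$.

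Our small parameter is
\[
\delta=\langle\rho\rangle/\tau .
\]
We work in the region $\rho>0$, $\delta\le\delta_0$, with $\delta_0$ small. We write $\cO^j$ for a function of $(\tau,\rho,\vt)$, $2\pi$-periodic in $\vt$, that is $O(\delta^j)$ together with all its derivatives in $(\log\tau,\log\rho)$. For $\rho\le1$ we require the same of derivatives involving $\vt$.

By \eqref{Phi}, $P/\tau=\cO^1$ and $x/s^*=\cO^2$. Since $\e\in\cS^{-1}$, it follows that $PR/\rho=\cO^2$.

If $h\equiv1$, then $R_0=0$. For general $h$ we shall work only where $\rho\ge1/\tau$, and we shall use at most one derivative in $(\log\tau,\log\rho)$. By \eqref{b}, the term $PR_0/\rho=(1-b)(X+P)/\rho$ and these derivatives are then $O(e^{-c\tau^2})$. So this term can be included in $\cO^2$.

Equation \eqref{toda} gives $\dot\rho=\mathcal R\sin\vt$ and $\dot\vt=-1/P+\mathcal R\cos\vt/\rho$. Since $P\mathcal R/\rho=\cO^1$, the angle $\vt$ increases as $\tau$ decreases. With $\vt$ as the independent variable,
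\begin{equation}\label{polar}
\frac{d\log\tau}{d\vt}=-\frac P\tau+\cO^2,\qquad \frac{d\log\rho}{d\vt}=-mP\sin^2\vt+\cO^2 .
\end{equation}
Define
\begin{gather*}
B_1=\int_0^\vt\Big(P-\frac T{2\pi}\Big)d\vt,\qquad B_2=\int_0^\vt\Big(P\sin^2\vt-\frac J{2\pi\rho^2}\Big)d\vt,\\
\tilde\tau=\tau e^{B_1/\tau},\qquad \tilde\rho=\rho e^{mB_2}.
\end{gather*}
The functions $B_i$ are periodic, and $B_1/\tau$ and $mB_2$ are $\cO^1$. So this change of variables is close to the identity and preserves the classes $\cO^j$. It turns \eqref{polar} into
\begin{equation}\label{avg}
\frac{d\log\tilde\tau}{d\vt}=-\frac{T(\tilde\rho)}{2\pi\tilde\tau}+\cO^2,\qquad \frac{d\log\tilde\rho}{d\vt}=-\frac{m(\tilde\tau)J(\tilde\rho)}{2\pi\tilde\rho^2}+\cO^2 .
\end{equation}
The \emph{adiabatic invariant} is
\[
\ell=\log\frac{J(\tilde\rho)}{M(\tilde\tau)} .
\]
Since $J'=\rho T$ and $m=\dot M/M$, the leading terms in \eqref{avg} cancel, and $d\ell/d\vt=\cO^2$.

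We next define the phase. Modify $M$ for bounded $\tau$ so that it is smooth on $(0,\infty)$, is a multiple of $\tau^\nu$ near $0$, and satisfies $\tau\dot M/M\ge\nu'$ for some $\nu'>3$. Define $\varrho(\tau,\ell)$ and $\tau_*(\ell)$ by
\[
J(\varrho)=e^\ell M(\tau),\qquad e^\ell M(\tau_*)=1 .
\]
Put
\[
\Sigma=\int_{\tilde\tau}^\infty\frac{2\pi\,d\tau}{T(\varrho(\tau,\ell))},\qquad \Pi=\int_0^{\tilde\tau}\frac{2\pi\,d\tau}{T(\varrho(\tau,\ell))},\qquad \Sigma_0(\ell)=\Sigma+\Pi .
\]
We call $\{\tilde\tau\ge\tau_*/2\}$ the \emph{upper zone}, and we set $Y=\Sigma$ there. We call $\{\tilde\tau\le2\tau_*\}$ the \emph{lower zone}, and we set $Y=\Pi$ there.

\begin{lemma}\label{lem:ad}
In each zone $Y\asymp1/\delta$, and
\begin{equation}\label{ad}
\frac{d\ell}{d\vt}=O(Y^{-2}),\qquad \frac{d\Sigma}{d\vt}=1+O(\Sigma^{-1})\ \text{ (upper)},\qquad \frac{d\Pi}{d\vt}=-1+O(\Pi^{-1})\ \text{ (lower)}.
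\end{equation}
If $h\equiv1$, the error bounds are preserved by $\partial_\ell$ and $Y\partial_Y$, and also by $\partial_\vt$ when $\rho\le1$.

There are $\delta_1,\tau_0>0$ with the following property. An orbit that has $0<\rho$ and $\delta\le\delta_1$ at a time $\tau_1>\tau_0$ keeps $\delta\le\delta_0$ on $[\tau_0,\tau_1]$, and
\begin{equation}\label{dl}
|\ell(\tau)-\ell(\tau_1)|\le C\big(\delta(\tau_1)+1/\tau\big).
\end{equation}
For general $h$ this holds as long as $\rho\ge1/\tau$.
\end{lemma}

\begin{proof}
In the upper zone, $T(\varrho(\tau,\ell))\ge cT(\tilde\rho)(\tau/\tilde\tau)^{\nu'/3}$ for $\tau\ge\tilde\tau$. Hence $\Sigma\asymp\tilde\tau/T(\tilde\rho)\asymp1/\delta$. In the lower zone $T\asymp1$, and so $\Pi\asymp\tilde\tau\asymp1/\delta$.

The function $\log\varrho$ has bounded derivatives of all positive orders in $(\log\tau,\ell)$. Differentiating under the integral sign shows that the same is true of $\log Y$. Also $|\partial\log Y/\partial\log\tilde\tau|\asymp1$. So the change of coordinates from $(\log\tilde\tau,\log\tilde\rho)$ to $(\log Y,\ell)$ and its inverse have bounded derivatives. Now \eqref{ad} follows from \eqref{avg} and $d\ell/d\vt=\cO^2$.

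Until $\tilde\tau\le\tau_*$, the phase $\Sigma$ increases at rate at least $1/2$. Thus $\delta\le C\delta(\tau_1)$, and $\ell$ changes by $O(\delta(\tau_1))$. Afterwards $\Pi$ decreases at rate at least $1/2$, and $\ell$ changes by $O(1/\Pi)$. As $\tau$ is decreasing, the orbit then stays in the lower zone.
\end{proof}

We record the asymptotics of the phase. We have $M(\theta\tau)/M(\tau)\to\theta^\nu$ as $\tau\to\infty$. Use dominated convergence and the substitution $\theta^\nu=J(\varrho)$. As $\ell\to-\infty$, this gives
\begin{equation}\label{Sig}
\Sigma_0\sim\frac{2\pi I(0)}\nu\,\tau_*,\qquad \frac\Sigma{\Sigma_0}-\frac{I(\tilde\rho)}{I(0)}\to0,\qquad \Sigma\sim\frac{3\pi\tilde\tau}{(\nu-3)\tilde\rho}\ \text{ if }\tilde\rho\to\infty .
\end{equation}
Moreover $\Sigma_0',\Sigma_0''=O(\Sigma_0)$, and $\Sigma_0(\ell+d)/\Sigma_0(\ell)\to e^{-d/\nu}$ for each $d$. Therefore
\begin{equation}\label{Sig'}
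\Sigma_0'\sim-\Sigma_0/\nu .
\end{equation}

\subsection{The invariant of a blow-up solution}
At a center we have $\psi=1$, so $y=O(1/\tau)$. If also $\rho\to\infty$, then $\omega^2\rho^2/2\sim e^w$. Write $e^w=a^2/8$. By \eqref{asy} and $\omega^2G'(u^*)^2\sim G''(u^*)$,
\begin{equation}\label{cen}
2\omega\rho\sim a,\qquad \delta\sim\frac{qa}4,\qquad \frac{J(\rho)}{M(\tau)}\sim\frac{a^3}{12\,G''(u^*)} .
\end{equation}
Fix a large $K$. By Lemmas \ref{lem:rec} and \ref{lem:first}, at $t_K$ we have $\delta\asymp1/K$ and
\[
\ell=\ell_\mu+O(1/K)+o(1),\qquad\text{where}\quad e^{\ell_\mu}=\frac{\kappa_q}{12\,g''(\mu)} .
\]
We normalize the angle by $\vt(t_K)=2\pi K+o(1)$. Lemma \ref{lem:ad} applies from $t_K$ on, and $K$ is arbitrary. Hence
\begin{equation}\label{ell}
\ell=\ell_\mu+O(1/\tau)+o(1)\quad\text{wherever }\vt\to\infty .
\end{equation}
This holds down to $\tau_0$ if $h\equiv1$. For general $h$ it holds down to $\theta\tau_*$ for each fixed $\theta>0$. From now on $\tau_*$ means $\tau_*(\ell_\mu)$ unless an argument is shown.

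Put $\hat\tau=2\sqrt{g(\hat\mu)/q}$. By \eqref{N} and \eqref{asy}, $M(\tau_*)/M(\hat\tau)\to12/(q^{3/2}\kappa_q)$. Thus \eqref{Sig} gives
\begin{equation}\label{S0}
\Sigma_0(\ell_\mu)\sim2\pi N(\mu),\qquad \tau_*\asymp N(\mu).
\end{equation}
Finally we integrate \eqref{ad}. On the part of the lower zone where $\tau\ge\theta\tau_*$, the invariant $\ell$ changes by $O(1/\tau_*)$, so $\Sigma_0(\ell)$ changes by $O(1)$. We obtain
\begin{equation}\label{phase}
\Sigma=\vt+O(K+\log\vt)\qquad(\tau\ge\theta\tau_*),
\end{equation}
with a constant depending on $\theta$.

\section{Sharp concentration estimates}\label{s5}
\begin{proof}[Proof of Theorem \ref{th:2}]
Fix a small $\theta_0>0$. We treat separately the ranges $t\ge t_K$, $\ \theta_0\tau_*\le\tau\le\tau(t_K)$ and $\tau\le\theta_0\tau_*$.

\emph{Step 1: centers in the middle range.} Here $\rho\ge c$, and $\psi-1=\psi^*-1+\omega\rho\sin\vt$. So $\psi-1$ changes sign near each multiple of $\pi$, and it can vanish only where $|\sin\vt|\le C/(\rho\tau)$. At a zero, $\psi'=\omega^2(1+O(\delta^2)-be^x)$. This is negative near even multiples of $\pi$ and positive near odd ones. Hence there is exactly one center per turn. The $k$-th center has $\vt=2\pi k+o(1)$, and by \eqref{phase},
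\begin{equation}\label{Sk}
\Sigma(t_k)\sim2\pi k\qquad\text{if }k\to\infty .
\end{equation}
By \eqref{Sig} and \eqref{S0}, the total angle in the middle range is $2\pi N(1+O(\theta_0)+o(1))$.

\emph{Step 2: proof of (i).} By Theorem \ref{th:1} and a subsequence argument, we may assume that $k\to\infty$. Since $k=o(N)$, \eqref{Sig} and \eqref{Sk} give $\rho\to\infty$ and $\delta\to0$ at $t_k$. With $a$ as in \eqref{cen}, the last formula in \eqref{Sig} becomes
\[
2\pi k\sim\frac{12\pi}{(\nu-3)qa},\qquad\text{that is,}\qquad a\sim\frac3{(2-q)k}\sim a_k .
\]
Then \eqref{cen}, \eqref{ell} and Lemma \ref{lem:rec} yield
\[
G''(u^*(t_k))\sim a_k^3\,g''(\mu)/\kappa_q\sim\eta_k^{2/q-1}g''(\mu).
\]
As $s(t_k)\sim s^*(t_k)\sim t_k$, the last line of \eqref{bub} follows.

The function $W(z)=w(t_k+z/a_k)-2\log a_k$ satisfies
\[
W''+be^W=\e\psi^2/a_k^2,\qquad W'(0)=0,\qquad e^{W(0)}\to1/8 .
\]
For bounded $z$ the right-hand side is $O(\rho(t_k)^{-2})$, which tends to zero. So $e^W\to\frac18\cosh^{-2}(z/4)$, and this is the first line of \eqref{bub}. By \eqref{polar}, one turn takes a time $T(1+o(1))$ in $\tau$. Hence
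\[
2\int_{t_{k+1}}^{t_k}be^w\,dt=2\int_{t_{k+1}}^{t_k}\e\psi^2\,dt\sim2\omega T\sim2a_k ,
\]
which gives the second line.

\emph{Step 3: proof of (ii) and (iii).} If $k/N\to\theta\in(0,1)$, then $I(\rho(t_k))\to\theta I(0)$ by \eqref{Sig} and \eqref{Sk}. In particular $\tau\asymp\tau_*$. The right-hand side of \eqref{toda} tends to zero on bounded $\tau$-intervals around this point. So $x$ converges there to the even periodic solution described in (ii). Since $\phi=4b(1-\e)\omega^2e^x$, $dt=d\tau/\omega$ and $\omega^{-2}\sim qg(u)$, we obtain (ii).

At $\tau=\theta_0\tau_*$ we have $\rho\le C\theta_0^{\nu/2}+o(1)$. By \eqref{small} and \eqref{b}, after enlarging $\tau_0$,
\begin{equation}\label{low}
\rho\le C\theta_0^{\nu/2}+o(1)+Ce^{-c\tau^2}\le1\qquad(\tau_0\le\tau\le\theta_0\tau_*).
\end{equation}
Since $\theta_0$ is arbitrary, this proves (iii).

\emph{Step 4: the number of centers.} We choose $u_1$ so large that $u>u_1$ implies $\tau>\tau_0$. It remains to count the centers in the range \eqref{low}, where $be^w\le C/t$. Differentiating \eqref{w}, we find for $z=\psi-1$ that
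\[
z''-2\e\psi z'+be^wz=\e'(s)\psi^3-b'e^w<0 .
\]
The sign follows from Lemma \ref{lem:G} and \eqref{b}. So the zeros of $z$ are isolated, and each center is the left end of a nodal interval $(t',t'')$ on which $z<0$. If this interval lies in our range, multiplication by $z$ gives
\[
\int_{t'}^{t''}z'^2\,dt\le\frac C{t'}\int_{t'}^{t''}(z^2+|zz'|)\,dt .
\]
The Poincar\'e inequality now gives $t''-t'\ge c\sqrt{t'}$. Hence the range contains $O(\theta_0N)$ centers. Combining this with Step 1 and letting $\theta_0\to0$ gives the count.

\emph{Step 5: the Morse index.} By Sturm theory, $\ind(u)$ is the number of zeros in $(t_\partial,\infty)$ of the solution $\xi$ of \eqref{lin} that is regular at $r=0$. It has $O(1)$ zeros for $t\ge t_K$, by Lemma \ref{lem:first}. It has $O(\theta_0N)$ zeros for $\tau\le\theta_0\tau_*$, because the potential is at most $C/t$ in the range \eqref{low} and is bounded on the remaining bounded interval.

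In the middle range, $\xi$ defines a nonzero solution $(x_1,y_1)$ of the linearization of \eqref{toda}, with $x_1=G'(u)\xi$ and $y_1=\dot x_1$. This vector always crosses the $y_1$-axis in the same direction. So the number of zeros of $\xi$ is its total rotation angle divided by $\pi$, up to $O(1)$.

Replacing $x_1$ by $x_1/P$ preserves the quadrants. The new vector equals $\rho$ times the rotation through $\vt$ of the vector $v$, where $v$ is the variation of $(\log\rho,\vt)$ at fixed $\tau$. Let $v'$ be the variation of $(\log\rho,\log\tau)$ at fixed $\vt$. Then $v$ is the image of $v'$ under a triangular matrix with positive diagonal. So the total rotations of $v$ and $v'$ differ by $O(1)$.

Finally, $v'$ solves the linearization of \eqref{polar}, whose coefficients are $O(\delta)$. By \eqref{ad}, its total rotation is at most $C\int\delta\,d\vt=O(\log N)$. Therefore $\xi$ has $2N(1+O(\theta_0)+o(1))$ zeros in the middle range. We let $\theta_0\to0$.
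\end{proof}

\section{Sharp oscillation estimates}\label{s6}
In this section $h\equiv1$, so that $b\equiv1$ and $\la=4e^{-t_\partial}$.

\subsection{Uniqueness of the singular solution}
\begin{lemma}\label{lem:uni}
There is exactly one singular solution.
\end{lemma}

\begin{proof}
By concavity, $u^*$ continues backward to a simple zero $t_\partial^*$. This gives a singular solution with $\la^*=4e^{-t_\partial^*}$.

Take any singular solution. By Lemma \ref{lem:Z} it satisfies $\psi\to1$, $e^w\to0$ and $w=o(t)$. Hence, as $t\to\infty$,
\[
\delta^2\le C\big(\omega^2+(\psi-\psi^*)^2+e^w+\omega^2|x|\big)\to0 .
\]
If it differs from $u^*$, then $\rho>0$ for all large $t$. Since $\nu>3$,
\[
e^{\ell(\tau_1)}\le C\tau_1^3/M(\tau_1)\to0\qquad\text{as }\tau_1\to\infty .
\]
But \eqref{dl} shows that $\ell(\tau_1)-\ell(\tau_0)$ is bounded. This is a contradiction.
\end{proof}

\subsection{Dependence on the height}
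Recall that $\partial=d/d\alpha$ with $\alpha=\log G(\mu)$. Put $L=2\pi\beta N(\mu)$ and $\mathcal D=L^{-1}\partial$.

\begin{lemma}\label{lem:var}
Fix a large $\bar\tau$, and let $z(\mu)=\rho e^{i\vt}$ be evaluated at $\tau=\bar\tau$. As $\mu\to\infty$,
\[
|z|^2=\frac{\kappa_qM(\bar\tau)}{12\pi g''(\mu)}(1+\epsilon),\qquad \mathcal Dz=iz(1+\epsilon),\qquad \mathcal D^2z=-z(1+\epsilon).
\]
Here each $\epsilon$ is a quantity with $\limsup|\epsilon|\le C/\bar\tau$, and $C$ is independent of $\bar\tau$.
\end{lemma}

\begin{proof}
The first formula is \eqref{ell}. For the others, we differentiate the orbit in $\alpha$ at fixed $\vt$. Put $n_j=|\partial^j\ell|+|\partial^jY|/Y$. By Lemma \ref{lem:ad},
\begin{equation}\label{var}
Y\Big|\frac d{d\vt}\partial^j\ell\Big|+\Big|\frac d{d\vt}\partial^jY\Big|\le\frac CY\big(n_j+(j-1)n_1^2\big),\qquad j=1,2 .
\end{equation}

\emph{Initial values.} At $\vt=2\pi K$ we have $\psi=\psi^*$, $B_1=B_2=0$, and $\omega^2\rho^2/2=e^w-\omega^2(1+x)$. Lemma \ref{lem:first} shows that $\partial\log\tau$ and $\partial\log\rho$ tend to $1/2$ there. It also shows that $\partial^2\log\tau$ and $\partial^2\log\rho$ are bounded, with a bound independent of $K$ in the limit. So at this angle $n_1,n_2\le C$, $\Sigma\asymp K$, and
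\[
\partial\ell=(3-\nu)/2+o(1).
\]

\emph{The upper zone.} Let $m_j$ be the maximum of $n_j$ up to an angle $\vt_*$ at which $\tilde\tau=\tau_*(\ell)$. Put $m_j'=m_j+(j-1)m_1^2$. Integrating \eqref{var}, we find that $\partial^j\ell$ changes by at most $Cm_j'/K$, and $\partial^j\Sigma$ by at most $Cm_j'\log(\Sigma/\Sigma(2\pi K))$. Hence $m_j\le C+Cm_j'/K$. For large $K$ this gives $m_1,m_2\le C$. At $\vt_*$ we therefore have
\[
\partial\ell=\frac{3-\nu}2+O(1/K)+o(1),\qquad \partial\Sigma=O(K+\log N).
\]
Now $\Pi=\Sigma_0(\ell)-\Sigma$ and $(\nu-3)/(2\nu)=\beta$. We use \eqref{Sig'} and \eqref{S0}, and recall that $K$ is arbitrary. At $\vt_*$ we get
\[
\partial\Pi=L(1+o(1)),\qquad \partial^2\Pi=O(L),\qquad \partial\ell,\ \partial^2\ell=O(1),\qquad \Pi\asymp L .
\]

\emph{The lower zone.} Now let $m_j$ be the maximum of $\Pi n_j/L^j$ between $\vt_*$ and the angle at which $\tau=\bar\tau$. By \eqref{var}, $\partial\ell$ changes by $O(m_1L/\Pi^2)$ and $\partial\Pi$ by $O(m_1L/\Pi)$. Thus $m_1\le C+Cm_1/\bar\tau$, and so $m_1\le C$. In the same way,
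\[
\Pi n_2\le CL+C(m_2+1/\Pi)L^2/\Pi ,
\]
which gives $m_2\le C/L+C/\bar\tau^2$.

\emph{Passing to fixed time.} Regard $\ell$ and $\Pi$ as functions of $(\vt,L\alpha)$, with $L$ frozen at the value of $\mu$ under consideration. We have just estimated the pure $\alpha$-derivatives. The derivatives involving $\vt$ are obtained by differentiating \eqref{ad}. At $\tau=\bar\tau$ we find
\[
\nabla\Pi=(-1,1)+\epsilon,\qquad \nabla\ell=\epsilon,\qquad \nabla^2\Pi=\epsilon,\qquad \nabla^2\ell=\epsilon .
\]
Here $\rho\to0$, while $P=1+O(\rho)$. The definitions therefore give
\[
\tau=\Pi+O(\rho),\qquad 2\log\rho=\ell+\log\frac{M(\tau)}\pi+\frac m2\sin2\vt+O(\rho),
\]
and the errors are $O(\rho)$ also in $C^2$ with respect to $(\ell,\Pi,\vt)$. So $\tau$ obeys the same estimates as $\Pi$, and $\log\rho$ obeys the same estimates as $\ell$.

Solve $\tau=\bar\tau$ for $\vt$ by the implicit function theorem. Since $\partial L=O(L)$, we obtain $\mathcal D\vt=1+\epsilon$. Also $\mathcal D^2\vt$, $\mathcal D\log\rho$ and $\mathcal D^2\log\rho$ are all of the form $\epsilon$. This proves the lemma.
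\end{proof}

\subsection{Proof of Theorem \ref{th:3}}
Extend $f$ to a $C^2$ function on $\mathbb R$. The solution of \eqref{u} depends in a $C^2$ way on its data $z$ at $\tau=\bar\tau$, and $z=0$ corresponds to $u^*$. The zero of $u^*$ is simple. Hence
\[
z\mapsto\Gamma=(t_\partial,u'(t_\partial))
\]
is a $C^2$ diffeomorphism near $z=0$. Together with Lemmas \ref{lem:uni} and \ref{lem:var}, this proves (i).

It also shows that $\Lambda=\la-\la^*$ is a $C^2$ function of $z$. Its differential at $0$ has the form $z\mapsto\operatorname{Re}(c_1z)$, with $c_1=c_1(\bar\tau)\ne0$. By Lemma \ref{lem:var},
\[
\Lambda-i\mathcal D\Lambda=c_1z(1+\epsilon),\qquad \mathcal D^2\Lambda+\Lambda=\epsilon|c_1z| .
\]
So the upper and lower limits of $\sqrt{g''(\mu)}\,|\Lambda-i\mathcal D\Lambda|$ are positive and finite, and their ratio is $1+O(1/\bar\tau)$. These limits do not depend on $\bar\tau$. Letting $\bar\tau\to\infty$, we find a constant $A>0$ such that
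\[
|\Lambda-i\mathcal D\Lambda|\sim A\,g''(\mu)^{-1/2},\qquad \mathcal D^2\Lambda+\Lambda=o\big(g''(\mu)^{-1/2}\big).
\]
Let $\Theta$ be a continuous argument of $\Lambda-i\mathcal D\Lambda$. Then $\mathcal D\Theta\to1$. Since $\partial N\sim\beta N$, this proves (ii). Moreover, $\mathcal D\Lambda=0$ exactly when $\Theta\in\pi\mathbb Z$, and at these points $\mathcal D^2\Lambda\sim-\Lambda\ne0$.

The index is the number of zeros of $\xi=\partial_\mu u$ in $(t_\partial,\infty)$. As $dt_\partial/d\mu=-\xi/u'$ at $t_\partial$, the index is constant between turning points. At a turning point,
\[
\det\Big(\frac{d\Gamma}{d\mu},\frac{d^2\Gamma}{d\mu^2}\Big)=\frac{\xi'\,\partial_\mu\xi}{u'}\Big|_{t_\partial}.
\]
By Lemma \ref{lem:var}, this determinant has a fixed nonzero sign for large $\mu$. The zero of $\xi$ moves with velocity $-\partial_\mu\xi/\xi'$, while $t_\partial$ is stationary. So the zero always crosses $t_\partial$ in the same direction. The index thus changes by the same amount $\pm1$ at every large turning point. As it is nonnegative, this amount is $+1$. This proves (iii).

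Finally, $\la(\mu)$ is strictly monotone between consecutive turning points. Its extreme values are $\la^*\pm(A+o(1))g''(\mu)^{-1/2}$, with alternating signs. Both $g''$ and $N$ are regularly varying in $g$ with positive index. So, for each $d\in(0,1)$ and for $\la$ close to $\la^*$, every monotone arc with $N(\mu)\le(1-d)N(\mu_\la)$ takes the value $\la$ exactly once. No arc with $N(\mu)\ge(1+d)N(\mu_\la)$ takes this value. There are $(2+o(1))N(\mu)$ arcs below height $\mu$, and (iv) follows. \qed

\appendix
\section{Necessity of the regularity condition}\label{sA}
We prove Theorem \ref{th:4}. The idea is to build extra damping into $g''$ along a sequence of solutions.

Write $g''/g'^2=e_1(\sigma)$ with $\sigma=g(u)$, and put $e_0=1/(q\sigma)$. Any continuous positive function $e_1\sim e_0$ determines $U=g^{-1}$ through $U''=-e_1U'$, up to an increasing affine map. Since $q>1$, we have $U\to\infty$. So $e_1$ defines, for large $u$, a function $f$ satisfying (G1), and we extend $f$ to a positive $C^1$ function on $[0,\infty)$.

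With $\Psi=g'(u)u'$ and $\varphi=f'(u)e^{-t}$, equation \eqref{u} becomes
\begin{equation}\label{A1}
\sigma'=\Psi,\qquad \Psi'=e_1\Psi^2-\varphi,\qquad (\log\varphi)'=(1+e_1)\Psi-1 .
\end{equation}
Consider the regular solution with $g(\mu)=S$. The part of its orbit with $\sigma'_0\le\sigma\le S$ depends only on $e_1$ restricted to $[\sigma'_0,S]$, because an affine change of $u$ only translates $t$. We may therefore prescribe $e_1$ independently on disjoint intervals.

Fix $K\ge15$ so large that $p_0=K/(4q)$ satisfies $p_0/(2p_0+2)>\beta'$. For each large $n$, choose $S_n$ very large, and follow the solution with $g(\mu_n)=S_n$ and $e_1=e_0$. By Lemma \ref{lem:first}, near its $n$-th center there is a level $\sigma_n\ge S_n/\log S_n$ at which $\Psi=1$ and $e_0<\varphi\le a_n^2$. Below $\sigma_n$, we continue \eqref{A1} with the feedback law
\[
e_1=e_0(1+Kz),\qquad z=\Psi-1 .
\]
Put $x=\log(\varphi/e_0)$ and
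\[
E=\tfrac12z^2+e_0V(x),\qquad W=E-\tfrac K2e_0xz .
\]
At $\sigma_n$ we have $W=E\le a_n^2$. In what follows, constants may depend on $K$. While $E$ is small and $\sigma$ is large,
\[
x'=z+(e_1+1/\sigma)\Psi,\qquad z'=e_0\big[(K+2+O(z))z-(e^x-1)\big].
\]
We use the inequalities $e^x-1\ge-1$, $\ x(e^x-1)\ge V(x)$ and $|x|\le C(1+V(x))$. They give $|W-E|\le C|z|(E+e_0)$ and
\begin{align*}
E'&\ge e_0(K+2-C|z|)z^2-qe_0^2\Psi V-Ce_0^2,\\
(e_0xz)'&\le e_0z^2-e_0^2V+C|z|e_0^2(1+V).
\end{align*}
Hence $W'\ge\frac K3e_0E-Ce_0^2$, and so $dW/d\sigma\ge p_0W/\sigma-C\sigma^{-2}$. Integration yields
\begin{equation}\label{A2}
E\le2a_n^2(\sigma/\sigma_n)^{p_0}+C/\sigma .
\end{equation}
In particular, $E$ does remain small down to the level $\bar\sigma_n=\frac12\sigma_n^{p_0/(p_0+1)}$.

As $\sigma$ is monotone along the orbit, this construction defines a continuous function $e_1$ on $[\bar\sigma_n,S_n]$. By \eqref{A2}, $e_1/e_0\to1$ uniformly on these intervals as $n\to\infty$. We choose $S_n$ so that $\bar\sigma_n>2S_{n-1}$, and we interpolate $e_1/e_0$ linearly in the gaps. This gives the function $f$.

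On $[\bar\sigma_n,2\bar\sigma_n]$, \eqref{A2} shows that $V(x)\le C$. So the potential $\varphi$ of \eqref{lin} is at least $c/\bar\sigma_n$ on a $t$-interval of length at least $c\bar\sigma_n$. By Sturm comparison, for large $n$,
\[
\ind(u_n)\ge c\sqrt{\bar\sigma_n}-1\ge S_n^{\beta'}=g(\mu_n)^{\beta'} .
\]
This proves Theorem \ref{th:4}. \qed

\end{document}
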